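\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\eE}{{\mathcal E}}
\newcommand{\Ehr}{{\rm Ehr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Dilated Minkowski sums of simplices]
{Real-rootedness for dilated Minkowski sums of simplices}
\author{Claude}
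\date{Autonomous unpublished manuscript}

\thanks{\textit{Mathematics Subject Classifications}: 52B20, 05A15, 05B35, 26C10}
\thanks{\textit{Key words and phrases}. Generalized permutohedron, Ehrhart polynomial, $h^\ast$-polynomial, real-rootedness, polymatroid, dilation.}

\begin{abstract}
The $h^\ast$-polynomial of the $r$th dilate of a lattice polytope is real-rooted for large $r$, but in general $r$ has to grow with the dimension. Minkowski sums of coordinate simplices, which include preorder polytopes, Pitman--Stanley polytopes and nestohedra, are shown to behave differently: real-rootedness holds for every $r \ge 8$, whatever the dimension and the summands. The proof rests on a sharp comparison with a product of simplices. The same comparison shows that the lattice point counts of these polytopes are log-concave and that their $h^\ast$-polynomials have no roots in a fixed sector.
\end{abstract}

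\maketitle

\section{Introduction}
\label{sec:intro}

Minkowski sums of coordinate simplices form one of the main classes of generalized permutohedra studied by Postnikov~\cite{Pos09}. For a nonempty subset $I$ of a finite set $E$, let $\Delta_I \subset \RR^E$ be the convex hull of the unit vectors indexed by $I$. By a \emph{$Y$-type generalized permutohedron} we will mean a lattice polytope
\begin{equation} \label{eq:Q}
\qQ = \Delta_{I_1} + \Delta_{I_2} + \cdots + \Delta_{I_m},
\end{equation}
where the sets $I_i$ are arbitrary and may be repeated. This paper is concerned with the roots of the $h^\ast$-polynomials of these polytopes (definitions are given in Section~\ref{sec:pre}).

Two known results motivate our work. The first is about preorder polytopes, a subclass introduced by Athanasiadis and Chapoton, and was conjectured by them \cite[Conjecture~4.8]{AC26}.

\begin{theorem} \label{thm:Tha}
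{\rm (\cite[Corollary~1.2]{Tha26})}
The Ehrhart polynomial of a $d$-dimensional preorder polytope is a nonnegative combination of the polynomials $t^i(1+t)^{d-i}$. Hence its $h^\ast$-polynomial is real-rooted.
\end{theorem}

The first property is called magic positivity. It has also been proven for some larger families~\cite{Tha26}, and for $Y$-type generalized permutohedra with sufficiently large parameters~\cite{AFM26}. Its reach is limited, since the $r$th dilate of a unimodular $d$-simplex has it only for $r \ge d$. Real-rootedness does not extend to the whole class either. Ferroni~\cite{Fer22} conjectured it for matroid polytopes, strengthening a unimodality conjecture of~\cite{DHK09}, and Fu~\cite{Fu26} recently found counterexamples. Fu's argument applies to a sum of two simplices (see Section~\ref{sec:two}).

The second result states that real-rootedness can always be restored by dilation. It sharpens theorems of Brenti and Welker~\cite{BW09} and of Beck and Stapledon~\cite{BS10}.

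\begin{theorem} \label{thm:Joc}
{\rm (\cite{Joc18})}
For every lattice polytope $\qQ$, the polynomial $h^\ast(r\qQ, z)$ is real-rooted for all positive integers $r \ge \deg h^\ast(\qQ, z)$, and in particular for $r \ge \dim \qQ$.
\end{theorem}

For general lattice polytopes, no bound independent of the dimension is possible. Indeed, there are lattice simplices of dimension $2r+1$ with $h^\ast$-polynomial $1 + Nz^{r+1}$ and $N$ arbitrarily large. For their $r$th dilates, $h^\ast_1$ does not depend on $N$ while $h^\ast_2 \ge N$. Our main result shows that an absolute bound does exist for all polytopes of the form~\eqref{eq:Q}.

\begin{theorem} \label{thm:main-a}
Let $\qQ$ be a $Y$-type generalized permutohedron of any dimension. Then $h^\ast(r\qQ, z)$ has only real roots for every integer $r \ge 8$. In particular, the $h^\ast$-vector of $r\qQ$ is log-concave and unimodal.
\end{theorem}

The statement is false for $r=1$, and we do not settle the cases $2 \le r \le 7$. Theorem~\ref{thm:main-a} is derived from our second result, which applies to $\qQ$ itself. It says that the Ehrhart polynomial of $\qQ$ grows like that of a suitable product of simplices, up to a shift of the variable by at most one.

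\begin{theorem} \label{thm:main-b}
Let $\qQ$ be a $Y$-type generalized permutohedron of dimension $d \ge 1$. There exists a $d$-dimensional product $\Pi$ of unimodular simplices with the following properties, where $q$ is the largest dimension of a factor of $\Pi$.
\begin{itemize}
\item[{\rm (a)}]
The ratio $\Ehr(\qQ,t)/\Ehr(\Pi,t)$ is weakly increasing on the integers $t \ge 0$ and on the integers $t \le -q-1$. The ratio $\Ehr(\qQ,t)/\Ehr(\Pi,t-1)$ is weakly decreasing on the integers $t \ge 1$ and on the integers $t \le -q$.

In particular, the numbers of lattice points in the dilates of $\qQ$ form a log-concave sequence, and so do the numbers of lattice points in their relative interiors.

\item[{\rm (b)}]
The function
\[ F(z) = \frac{h^\ast(\qQ,z)}{z \, h^\ast(\Pi,z)} \]
is completely monotone and $xF(x)$ is weakly increasing for $x>0$. In particular, $h^\ast(\qQ,z)$ has no root in the sector $3 \, |\im z| < 4 \re z$.
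\end{itemize}
\end{theorem}

As in~\cite{AC26}, the starting point is Postnikov's formula, which writes $\Ehr(\qQ,t)$ as a sum over the points of a discrete polymatroid. Section~\ref{sec:pre} recalls this formula and other background. Section~\ref{sec:basic} defines $\Pi$ and makes the comparisons which hold term by term. Section~\ref{sec:count} makes the opposite comparisons, which hold only after summation, and proves Theorem~\ref{thm:main-b}. Theorem~\ref{thm:main-a} is proven in Section~\ref{sec:dilations}. Section~\ref{sec:exa} contains examples and a question.

\section{Preliminaries}
\label{sec:pre}

This section fixes notation and collects the standard facts we will need. General references are \cite{StaEC1} for generating functions and \cite{Fuj05} for polymatroids.

\subsection{Notation}

We set $[m] = \{1, 2,\dots,m\}$ and denote the unit vectors of $\RR^m$ by $\be_i$. For $\ba \in \NN^m$ and $S \subseteq [m]$ we write $\ba(S) = \sum_{i \in S} a_i$ and $|\ba| = \ba([m])$. Log-concave sequences are understood to be nonnegative and to have no internal zeros. They are closed under convolution.

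A rational function $G$ is \emph{completely monotone} if $G(z) = \int_{[0,\infty)} e^{-yz} \, d\nu(y)$ for $\re z > 0$, for some nonnegative measure $\nu$. Such functions are closed under sums and products and satisfy $|G(z)| \le G(\re z)$. They include the nonnegative constants and the functions $1/(z+\xi)$ for $\xi \ge 0$.

\subsection{Ehrhart theory}

For a $d$-dimensional lattice polytope $\qQ$ and $t \in \NN$, the number of lattice points of $t\qQ$ is given by the \emph{Ehrhart polynomial} $\Ehr(\qQ,t)$. The \emph{$h^\ast$-polynomial} is defined by
\[ \eE(\qQ,z) = \sum_{t \ge 0} \Ehr(\qQ,t) z^t = \frac{h^\ast(\qQ,z)}{(1-z)^{d+1}}. \]
It has nonnegative coefficients and degree at most $d$. For $s \ge 1$, the relative interior of $s\qQ$ has $(-1)^d \, \Ehr(\qQ,-s)$ lattice points. For every polynomial $g$ we have the identity of rational functions \cite[Proposition~4.2.3]{StaEC1}
\begin{equation} \label{eq:recip}
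\sum_{t \ge 0} g(t) z^t = - \sum_{s \ge 1} g(-s) z^{-s}.
\end{equation}

\subsection{Discrete polymatroids}
\label{sec:polymatroids}

Let $f: 2^{[m]} \to \NN$ be monotone and submodular, with $f(\varnothing) = 0$. The set
\[ P = \{ \ba \in \NN^m : \ba(S) \le f(S) \text{ for all } S \subseteq [m] \} \]
is a \emph{discrete polymatroid} of \emph{rank} $d = f([m])$. Its maximal elements are called \emph{bases}, and they all have sum of coordinates $d$. The sets $P \cap [0,k]^m$ are also discrete polymatroids. For $\ba \in P$ we set $\cl(\ba) = \{ i : \ba + \be_i \notin P \}$. This is the largest set $S$ with $\ba(S) = f(S)$.

Fix $i \in [m]$ and let $P_k$ be the slice of $P$ given by $a_i = k$, with the $i$th coordinate deleted. If nonempty, $P_k$ is the discrete polymatroid defined by $S \mapsto \min \{ f(S), f(S \cup \{i\}) - k \}$. Setting $k_0 = d - f([m] \smallsetminus \{i\})$, we get from submodularity that
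\begin{equation} \label{eq:slices}
P_0 = \cdots = P_{k_0}, \qquad P_k \text{ is empty or has rank } d-k \text{ for } k \ge k_0.
\end{equation}
For variables $\bt = (t_1,\dots,t_m)$ we define
\[ w(\ba) = \prod_{i=1}^m \binom{t_i + a_i - 1}{a_i}, \qquad Z_P(\bt) = \sum_{\ba \in P} w(\ba). \]

\subsection{Generalized permutohedra}

From now on $\qQ$ is a polytope of the form~\eqref{eq:Q}, of dimension $d \ge 1$. After a translation we may assume that $|I_i| \ge 2$ for all $i$. Let $U_i$ be the linear subspace parallel to $\Delta_{I_i}$ and let $U = U_1 + \cdots + U_m$, so that $\dim U = d$. We denote by $P$ the discrete polymatroid defined by $f(S) = \dim \sum_{i \in S} U_i$.

\begin{theorem} \label{thm:post}
{\rm (\cite[Theorem~11.3]{Pos09})}
We have $\Ehr(\qQ,t) = Z_P(t, t,\dots,t)$.
\end{theorem}

This is Postnikov's formula with coefficient zero for the simplex $\Delta_E$. In~\cite{Pos09} the sum is over the vectors with $\ba(S) \le |\bigcup_{i \in S} I_i| - 1$ for all nonempty $S$. These inequalities define $P$, because $f(S)$ is the sum of their right-hand sides over the connected components of the hypergraph $(I_i)_{i \in S}$.

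Our running example is $\qQ = \Delta_{\{1,2,3\}} + \Delta_{\{2,3,4\}}$. Here $P$ is defined by $a_1, a_2 \le 2$ and $a_1 + a_2 \le 3$, and $\Ehr(\qQ,t) = (t+1)^3$.

\section{Basic properties}
\label{sec:basic}

This section splits $\Ehr(\qQ,t)$ into products of linear factors and compares each of them with a single product of the same kind.

\subsection{A sum over bases}

The following lemma is a form of the decomposition of a polymatroid by activities; see~\cite{BKP22}.

\begin{lemma} \label{lem:bases}
For every discrete polymatroid $P' \subset \NN^m$ there exist $\varepsilon_i(\bb) \in \{0,1\}$ such that
\[ Z_{P'}(\bt) = \sum_{\bb} \prod_{i=1}^m \binom{t_i + \varepsilon_i(\bb) + b_i - 1}{b_i}, \]
where $\bb$ ranges over the bases of $P'$. In particular, if $P'$ has rank $d'$, then $(-1)^{d'} Z_{P'}(\bt) \ge 0$ whenever all $t_i$ are negative integers.
\end{lemma}

\begin{proof}
Slicing in the last coordinate and using~\eqref{eq:slices}, we get
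\[ Z_{P'} = \binom{t_m + k_0}{k_0} Z_{P'_{k_0}} + \sum_{k > k_0} \binom{t_m + k - 1}{k} Z_{P'_k}. \]
The bases of the slices which appear here correspond to the bases of $P'$, so the formula follows by induction on $m$. For the last statement, note that $\binom{-s+\varepsilon+b-1}{b} = (-1)^b \binom{s-\varepsilon}{b}$.
\end{proof}

We now choose a base of $P$ whose coordinates are as equal as possible; this is a discrete version of the lexicographically optimal base of~\cite{Fuj05}. Set $\bp^{(0)} = \mathbf{0}$ and extend $\bp^{(k-1)}$ to a base $\bp^{(k)}$ of $P \cap [0,k]^m$ for $k = 1,\dots,d$. Then $\bp = \bp^{(d)}$ is a base of $P$. For every base $\bb$ and $0 \le k \le d$ we have $\sum_i \min(p_i,k) \ge |\bp^{(k)}| \ge \sum_i \min(b_i,k)$. Hence
\begin{equation} \label{eq:balanced}
\sum_{i=1}^m \max(p_i - k, 0) \le \sum_{i=1}^m \max(b_i - k, 0)
\end{equation}
for all $k \in \NN$. We let $\Pi$ be the product of unimodular simplices of dimensions $p_1,\dots,p_m$ and set $q = \max_i p_i$. Thus, $\Ehr(\Pi,t) = \prod_i \binom{t+p_i}{p_i}$. In the running example we may take $\bp = (2,1)$, and $\Pi$ is a triangular prism.

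\subsection{Admissible multisets}

A finite multiset $\alpha$ of nonnegative integers will be called \emph{admissible} if its set of positive values is $\{1, 2,\dots,k\}$ for some $k \ge 0$, called its \emph{height}. We set
\[ g_\alpha(t) = \prod_{y \in \alpha} (t+y), \qquad \eE_\alpha(z) = \sum_{t \ge 0} g_\alpha(t) z^t. \]
For multisets of equal size we write $\alpha \succeq \beta$ if $\alpha_l \ge \beta_l$ for all $l$, when both are listed in increasing order. Part (a) of the next lemma is essentially a theorem of Simion~\cite{Sim84}.

\begin{lemma} \label{lem:admissible}
Let $\alpha$ and $\beta$ be admissible.
\begin{itemize}
\item[{\rm (a)}] All zeros of $\eE_\alpha(z)$ are real and nonpositive.
\item[{\rm (b)}] If $\alpha \succeq \beta$, then $\eE_\alpha/\eE_\beta$ is completely monotone.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be admissible, of size $c$ and height $k$, and suppose that $\eE_\gamma$ has only real zeros $-\xi_j \le 0$. The function
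\[ T(z) = \frac{z \eE'_\gamma(z)}{\eE_\gamma(z)} = \sum_j \frac{z}{z + \xi_j} + \frac{(c+1)z}{1-z} \]
maps the open upper half-plane to itself. It is positive on $(0,1)$ and strictly increasing on $(1,\infty)$. By~\eqref{eq:recip}, $\eE_\gamma$ vanishes to order $k+1$ at infinity, so $T(\infty) = -k-1$. Hence, for $0 \le y \le k+1$, all zeros of $T+y$ are real and nonpositive. Since $\eE_{\gamma \cup \{y\}} = (T+y) \eE_\gamma$, part (a) follows by inserting the elements of $\alpha$ in increasing order.

For $1 \le y \le k+1$, the rational function
\begin{equation} \label{eq:step}
\frac{\eE_{\gamma \cup \{y\}}}{\eE_{\gamma \cup \{y-1\}}} = 1 + \frac{1}{T+y-1}
\end{equation}
maps the upper half-plane to the lower one, so its poles are simple and have positive residues. These poles are nonpositive and the value at infinity is $1 - 1/(k+2-y) \ge 0$. The partial fraction expansion shows that~\eqref{eq:step} is completely monotone.

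Suppose now that $\alpha \succeq \beta$ and $\alpha \ne \beta$. Let $l$ be the largest index with $\alpha_l > \beta_l$ and set $y = \alpha_l$. Either $y$ is repeated in $\alpha$ or it is the largest element of $\alpha$, since otherwise $\beta_l < y < \alpha_{l+1} = \beta_{l+1}$ and $\beta$ would not be admissible. Thus, removing one copy of $y$ from $\alpha$ leaves an admissible multiset $\gamma$ of height at least $y-1$. Moreover, $\gamma \cup \{y-1\}$ is admissible and $\gamma \cup \{y-1\} \succeq \beta$. By induction, $\eE_\alpha/\eE_\beta$ is a product of functions of the form~\eqref{eq:step}.
\end{proof}

We set $A(z) = z \, \eE(\Pi,z) = \sum_{t \ge 0} \Ehr(\Pi,t-1) z^t$, so that $F(z) = \eE(\qQ,z)/A(z)$.

\begin{proposition} \label{prop:termwise}
\begin{itemize}
\item[{\rm (a)}]
The ratio $\Ehr(\qQ,t)/\Ehr(\Pi,t-1)$ is weakly decreasing on the integers $t \ge 1$ and on the integers $t \le -q$. Moreover, $\Ehr(\qQ,-s) = 0$ for $1 \le s < q$.

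\item[{\rm (b)}]
We have $h^\ast(\qQ,z) = \sum_{\bb} h_\bb(z)$, where each polynomial $h_\bb$ has only real nonpositive roots and $h_\bb(z)/(z h^\ast(\Pi,z))$ is completely monotone.

\item[{\rm (c)}]
The polynomial $h^\ast(\Pi,z)$ has degree $d-q$ and only negative real roots.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:post} and Lemma~\ref{lem:bases}, $\Ehr(\qQ,t)$ is a positive combination of polynomials $g_\alpha(t)$, one for each base $\bb$. Here $\alpha$ is the multiset union of the intervals $\{\varepsilon_i,\dots,\varepsilon_i + b_i - 1\}$. Likewise, $\Ehr(\Pi,t-1)$ is a positive multiple of $g_\beta(t)$, where $\beta$ is the union of the intervals $\{0,\dots,p_i-1\}$. These multisets are admissible of size $d$, and $\beta$ has height $q-1$. By~\eqref{eq:balanced}, for every $k$ the multiset $\alpha$ has at least as many elements $\ge k$ as $\beta$ has. Thus $\alpha \succeq \beta$, and parts (b) and (c) follow from Lemma~\ref{lem:admissible} and~\eqref{eq:recip}.

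For $t \ge 1$, each factor $(t+\alpha_l)/(t+\beta_l)$ is positive and weakly decreasing. For $t = -s$, we have $g_\alpha(-s) = 0$ if $s \ge 1$ is at most the height of $\alpha$, which is at least $q-1$. For larger $s$, each factor $(s-\alpha_l)/(s-\beta_l)$ is positive and weakly increasing in $s$. This proves (a).
\end{proof}

\section{Lattice point enumeration}
\label{sec:count}

This section proves that $\Ehr(\qQ,t)/\Ehr(\Pi,t)$ is increasing and deduces Theorem~\ref{thm:main-b}. The individual terms of Lemma~\ref{lem:bases} need not have this property. We will work instead with the multivariate ratio
\[ R(\bt) = \frac{Z_P(\bt)}{B(\bt)}, \qquad B(\bt) = \prod_{i=1}^m \binom{t_i+p_i}{p_i}. \]
An integer vector $\bt$ will be called \emph{positive} if $t_i \ge 1$ for all $i$, and \emph{negative} if $t_i \le -q-1$ for all $i$. Note that $B(\bt)$ has sign $(-1)^d$ for negative $\bt$.

\subsection{Boundary sums}

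Let $N_i(k)$ be the sum of $w(\ba)$ over all $\ba \in P$ such that $i \in \cl(\ba)$ and $a_i = k$.

\begin{lemma} \label{lem:signs}
If $\bt$ is positive or negative, then $N_i(k)/B(\bt) \ge 0$ for all $i$ and $k$.
\end{lemma}

\begin{proof}
This is clear for positive $\bt$. In general, slicing in the $i$th coordinate gives
\[ N_i(k) = \binom{t_i+k-1}{k} \left( Z_{P_k} - Z_{P_{k+1}} \right). \]
By~\eqref{eq:slices}, this vanishes for $k < k_0$. For $k \ge k_0$ and negative $\bt$, Lemma~\ref{lem:bases} shows that $Z_{P_k}$ and $-Z_{P_{k+1}}$ are zero or have sign $(-1)^{d-k}$. The binomial coefficient is zero or has sign $(-1)^k$.
\end{proof}

For positive $\bt$, the next lemma is a discrete analog of the volume inequality in Meyer's proof~\cite{Mey86} of the Saint-Raymond inequality. For negative $\bt$ the weights $w(\ba)$ alternate in sign, and we use homology to control the cancellation.

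\begin{lemma} \label{lem:flux}
The quantity
\[ \Phi(\bt) = \frac{1}{B(\bt)} \sum_{i=1}^m \sum_{k \ge 0} (k - p_i) N_i(k) \]
is nonnegative for positive $\bt$ and nonpositive for negative $\bt$.
\end{lemma}

\begin{proof}
The coefficient of $w(\ba)$ in the double sum is $\ba(S) - \bp(S) = f(S) - \bp(S) \ge 0$, where $S = \cl(\ba)$. This settles the positive case.

Let $t_i = -s_i \le -q-1$, so that $w(\ba) = (-1)^{|\ba|} \prod_i \binom{s_i}{a_i}$. In each subspace $U_i$ we choose generically a set $G_i$ of $s_i$ vectors, a set $Y_i$ of $p_i$ further vectors and one more vector $v_i$. The \emph{content} of a set of these vectors records how many of them were chosen in each $U_i$. By Rado's theorem~\cite{Rad42}, such a set is linearly independent if and only if its content lies in $P$. Hence $Y = \bigcup Y_i$ is a basis of $U$ and $G = \bigcup G_i$ spans $U$.

Let $\Gamma$ be the simplicial complex of independent subsets of $G$. For $J \in \Gamma$ with content $\ba$, write $\cl(J) = \cl(\ba)$ and $W_J = \sum_{i \in \cl(J)} U_i$. Since $\ba(\cl(\ba)) = f(\cl(\ba))$, the union of the sets $J \cap G_i$ for $i \in \cl(J)$ is a basis of $W_J$. The subcomplex $\Gamma_i = \{ J \in \Gamma : i \notin \cl(J) \}$ is the independence complex of $G$ in $U/\RR v_i$, a matroid of rank $d-1$. We have
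\begin{equation} \label{eq:euler}
\sum_k N_i(k) = \sum_{J \in \Gamma \smallsetminus \Gamma_i} (-1)^{|J|}, \qquad
\sum_k k N_i(k) = \sum_{e \in G_i} \, \sum_{e \in J \in \Gamma \smallsetminus \Gamma_i} (-1)^{|J|}.
\end{equation}

The reduced real homology of the independence complex of a matroid vanishes below the top dimension~\cite{Bj92}. By the long exact sequence, the same holds for the pair $(\Gamma,\Gamma_i)$. It also holds for the pair of links of $e \in G_i$ in $\Gamma$ and $\Gamma_i$, since the first link is a matroid complex of rank $d-1$ and the second is void or a matroid complex of rank $d-2$. The alternating sums in~\eqref{eq:euler} are therefore $(-1)^d$ times the dimensions of spaces of top-dimensional relative cycles.

Explicitly, let $K$ range over the facets of $\Gamma$, let $J$ range over the faces of size $d-1$ and let $[K:J]$ be the usual incidence sign. Let $C_i$ be the space of real families $(c_K)$ such that
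\[ \sum_{K \supset J} [K:J] \, c_K = 0 \]
for all $J \notin \Gamma_i$. For $e \in G_i$ define $C_{i,e}$ in the same way, using only the faces $K$ and $J$ which contain $e$. Then
\[ (-1)^d \sum_k N_i(k) = \dim C_i, \qquad (-1)^d \sum_k k N_i(k) = \sum_{e \in G_i} \dim C_{i,e}. \]

Consider now the space $H$ of families $(\varphi_K)$ of linear forms on $U$ such that $\sum_{K \supset J} [K:J] \varphi_K$ vanishes on $W_J$ for every $J$. We will describe $H$ in two coordinate systems. First, $\varphi_K$ is freely determined by its values on the basis $K$. In these coordinates, by our description of a basis of $W_J$, the conditions state exactly that $(\varphi_K(e))_{K \ni e}$ lies in $C_{i,e}$ for all $i$ and all $e \in G_i$. Hence $\dim H = \sum_{i,e} \dim C_{i,e}$.

Second, $\varphi_K$ is determined by its values on the basis $Y$. If $y \in Y_i$ and $J \notin \Gamma_i$, then $y \in W_J$. Thus $(\varphi_K(y))$ lies in $C_i$, and $\dim H \le \sum_i p_i \dim C_i$. We conclude that $(-1)^d \sum_{i,k} (k-p_i) N_i(k) \le 0$, as claimed.
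\end{proof}

\subsection{Monotonicity}

We now turn these two lemmas into inequalities for the differences of $R$.

\begin{proposition} \label{prop:increasing}
The ratio $\Ehr(\qQ,t)/\Ehr(\Pi,t)$ is weakly increasing on the integers $t \ge 0$ and on the integers $t \le -q-1$.
\end{proposition}

\begin{proof}
A line parallel to $\be_i$ which meets $P$ does so in an interval $0 \le a_i \le k$, and $i \in \cl(\ba)$ holds exactly at the top point. The sum of $\binom{t_i+a_i-1}{a_i}$ over this interval equals $\binom{t_i+k}{k}$. For positive or negative $\bt$ we therefore have
\begin{align*}
t_i B(\bt) R(\bt - \be_i) &= \sum_k (t_i + p_i) N_i(k), \\
t_i B(\bt) R(\bt) &= \sum_k (t_i + k) N_i(k), \\
t_i B(\bt) R(\bt + \be_i) &= \sum_k \frac{(t_i+k)(t_i+k+1)}{t_i+p_i+1} \, N_i(k),
\end{align*}
where in the last line we assume that $t_i \ne -q-1$. The first two lines and Lemma~\ref{lem:flux} give
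\begin{equation} \label{eq:first}
\sum_{i=1}^m |t_i| \left( R(\bt) - R(\bt - \be_i) \right) = |\Phi(\bt)| \ge 0.
\end{equation}
All three lines and Lemma~\ref{lem:signs} give
\begin{equation} \label{eq:second}
R(\bt + \be_i) - 2R(\bt) + R(\bt - \be_i) = \sum_k \frac{(k-p_i)(k-p_i-1)}{t_i(t_i+p_i+1)} \cdot \frac{N_i(k)}{B(\bt)} \ge 0.
\end{equation}

Fix an integer $t \ge 1$ or $t \le -q-2$. For $\bt \in \{t,t+1\}^m$, let $D_i(\bt)$ be the value of $R$ with $t_i$ set to $t+1$ minus its value with $t_i$ set to $t$. Then $D_i(\bt) \ge R(\bt) - R(\bt - \be_i)$. Indeed, this is an equality if $t_i = t+1$ and follows from~\eqref{eq:second} if $t_i = t$. By~\eqref{eq:first}, we get $\sum_i |t_i| D_i(\bt) \ge 0$.

Choose the coordinates $t_i$ independently, equal to $t+1$ with probability $x$ and to $t$ otherwise. Since $D_i$ does not depend on $t_i$, taking expectations yields
\[ 0 \le |t+x| \sum_{i=1}^m \mathbb{E}[D_i] = |t+x| \, \frac{d}{dx} \, \mathbb{E}[R]. \]
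Comparing $x=0$ with $x=1$ shows that $R(t,\dots,t) \le R(t+1,\dots,t+1)$. The remaining case $t=0$ is the inequality $|P| \ge \prod_i (p_i+1)$, which holds because $P$ contains all vectors below $\bp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-b}]
The two monotonicity statements of part (a) are Propositions~\ref{prop:increasing} and~\ref{prop:termwise}~(a). For $t \ge 1$ they give
\[ \frac{\Ehr(\qQ,t+1)}{\Ehr(\qQ,t)} \le \frac{\Ehr(\Pi,t)}{\Ehr(\Pi,t-1)} \le \frac{\Ehr(\qQ,t)}{\Ehr(\qQ,t-1)}, \]
which is log-concavity. Next, set $L_s = (-1)^d \Ehr(\qQ,-s)$ and $c_s = (-1)^d \Ehr(\Pi,-s)$. For $s \ge q+1$ the ratio $L_s/c_s$ decreases to a positive limit, so $L_s > 0$. Moreover, $L_{s+1}/L_s \le c_{s+1}/c_s$ and $L_{s-1}/L_s \le c_s/c_{s+1}$ for such $s$. Since $L_s = 0$ for $1 \le s < q$, the sequence $(L_s)_{s \ge 1}$ is log-concave.

The function $F$ is completely monotone by Proposition~\ref{prop:termwise}~(b). The derivative of a quotient of power series $\sum u_t x^t / \sum v_t x^t$ has the sign of
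\[ \sum_{s<t} (t-s)(u_t v_s - u_s v_t) x^{s+t-1}. \]
Hence part (a) implies that $xF(x) = \eE(\qQ,x)/\eE(\Pi,x)$ is weakly increasing on $(0,1)$. For $x>1$ we have $xF(x) = \sum L_s x^{-s} / \sum c_s x^{-s}$ by~\eqref{eq:recip}. Here $L_t c_s \le L_s c_t$ for $s<t$, by part (a) and because $c_s = 0$ for $s \le q$. So $xF(x)$ is weakly increasing on $(1,\infty)$ as well, and by continuity on $(0,\infty)$.

Let $F$ be the Laplace transform of $\nu$ and fix $x>0$. Under the probability measure $e^{-xy} d\nu(y)/F(x)$, the nonnegative random variable $X = xy$ has mean $-xF'(x)/F(x) \le 1$. We have $F(x + \ii \kappa x) = F(x) \, \mathbb{E}[e^{-\ii \kappa X}]$. The elementary inequality $\cos y \ge 1 - 3y/4$ for $y \ge 0$ implies that $\cos(\psi - y) \ge \cos \psi - 3y/4$ for $0 \le \psi \le \pi/2$ (expand the cosine if $y \le \pi$; otherwise the right-hand side is less than $-1$). Therefore,
\begin{equation} \label{eq:sector}
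\re \left( e^{\ii \psi} F(x + \ii \kappa x) \right) \ge F(x) \left( \cos \psi - 3\kappa/4 \right)
\end{equation}
for $\kappa \ge 0$ and $0 \le \psi \le \pi/2$. The case $\psi = 0$ gives the last statement of part (b).
\end{proof}

In the running example, $\Ehr(\qQ,t)/\Ehr(\Pi,t) = 2(t+1)/(t+2)$ and
\[ F(z) = \frac{1+4z+z^2}{z(1+2z)} = \frac{1}{2} + \frac{1}{z} + \frac{3}{2(1+2z)}. \]

\section{Dilations}
\label{sec:dilations}

This section proves Theorem~\ref{thm:main-a} by exhibiting enough sign changes of $\eE(r\qQ,z)$ on the negative axis. We fix $r \ge 8$ and set $\theta = \pi/r$ and $n = d+1$. By Theorem~\ref{thm:Joc} we may assume that $n \ge r+2$.

We will use the identity
\begin{equation} \label{eq:section}
r \, \eE(r\qQ, -x^r) = \sum_{l=0}^{r-1} \eE \big( \qQ, x e^{(2l+1) \ii \theta} \big).
\end{equation}
When a certain variance is large, the two terms nearest to the positive axis determine the sign of this sum. When the variance is small, a single term of the series $\eE(r\qQ,z)$ determines the sign, as in Hutchinson's criterion~\cite{Hut23}.

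\subsection{Phase and variance}

By a \emph{reference series} we mean a positive multiple $C(z)$ of $\prod_i (z+\xi_i)/(1-z)^n$, where all $\xi_i \ge 0$. For $x>0$ we define its \emph{phase} and \emph{variance} by
\begin{align*}
\Psi_C(x) &= \frac{1}{\theta} \Big( \sum_i \arg (x e^{\ii\theta} + \xi_i) - n \arg (1 - x e^{\ii\theta}) \Big), \\
V_C(x) &= \sum_i \frac{x \xi_i}{(x+\xi_i)^2} + \frac{nx}{(1-x)^2},
\end{align*}
where arguments lie in $(-\pi,\pi)$ and $V_C(1) = \infty$. The phase is continuous and strictly increasing, and $\theta \Psi_C(x)$ is an argument of $C(xe^{\ii\theta})$.

By Proposition~\ref{prop:termwise}~(c), $A(z)$ is a reference series with a simple zero at the origin and $d-q$ negative zeros. So $\Psi_A$ increases from $1$ to $nr-q$. By~\eqref{eq:recip},
\[ A^\ast(z) = (-1)^n z A(1/z) = \sum_{s \ge 1} (-1)^d \, \Ehr(\Pi,-s) z^s \]
is a reference series too. It has a zero of order $q+1$ at the origin, and its other zeros are the reciprocals of those of $A$. Comparing term by term, we find that
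\begin{equation} \label{eq:symmetry}
V_{A^\ast}(1/x) = V_A(x), \qquad \Psi_{A^\ast}(1/x) = nr + 1 - \Psi_A(x).
\end{equation}

\subsection{Large variance}

We set $V_0 = r^2/10$.

\begin{lemma} \label{lem:large}
If $\Psi_A(\rho) = jr + 1/2$ for an integer $j$ and $V_A(\rho) \ge V_0$, then $(-1)^j \eE(r\qQ,-\rho^r) > 0$.
\end{lemma}

\begin{proof}
For $0 \le l \le (r-1)/2$ let $z_l = \rho e^{(2l+1)\ii\theta}$ and $u_l = \cos (2l+1)\theta$, and set $M = |A(z_0)| F(\rho u_0)$. Since $A(z_0) = (-1)^j e^{\ii\theta/2} |A(z_0)|$ and $\theta \le \pi/8$, inequality~\eqref{eq:sector} gives
\[ (-1)^j \re \eE(\qQ,z_0) \ge M \left( \cos(\theta/2) - \tfrac{3}{4} \tan \theta \right) > 2M/3. \]
By~\eqref{eq:section} and complex conjugation, it suffices to show that $\sum_{l \ge 1} |\eE(\qQ,z_l)| \le 2M/3$.

Fix $l \ge 1$ and a number $0 < \delta < u_0$ such that
\begin{equation} \label{eq:delta}
\delta \le \frac{u_0 - u_l}{1 + (2 - u_0 - u_l) V_0/n}.
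\end{equation}
We claim that
\begin{equation} \label{eq:minor}
|\eE(\qQ,z_l)| \le M \, \frac{u_0}{u_0 - \delta} \, e^{-V_0 \delta}.
\end{equation}
Write $a(z) = z h^\ast(\Pi,z)$ and $V_A(\rho) = V' + nv$, where $v = \rho/(1-\rho)^2$. Let $z'$ be a point with $|z'| = \rho$ and $\re z' = \rho(u_0 - \delta) \ge \re z_l$. On the circle $|z| = \rho$, the modulus of a polynomial with only nonpositive real roots increases with $\re z$. Hence Proposition~\ref{prop:termwise}~(b) and the monotonicity of $xF(x)$ give
\[ |h^\ast(\qQ,z_l)| \le \sum_\bb |h_\bb(z')| \le |a(z')| \, F(\re z') \le |a(z')| \, F(\rho u_0) \, \frac{u_0}{u_0 - \delta}. \]
Moreover, if $-\xi_i$ are the roots of $a(z)$, then
\[ \left| \frac{a(z')}{a(z_0)} \right| = \prod_i \left( 1 - \frac{2\rho \xi_i \delta}{|z_0+\xi_i|^2} \right)^{1/2} \le e^{-V'\delta}. \]
For the denominators we have
\[ \left| \frac{1-z_0}{1-z_l} \right|^n = \left( \frac{1 + 2v(1-u_0)}{1 + 2v(1-u_l)} \right)^{n/2}, \]
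read as a limit if $\rho = 1$. This decreases with $v$, so we may replace $v$ by $\bar{v} = \min(v, V_0/n)$. Using $\log(y/x) \ge 2(y-x)/(y+x)$ for $y \ge x > 0$, together with~\eqref{eq:delta}, we get the upper bound $e^{-n\bar{v}\delta}$. Since $V' + n\bar{v} \ge V_0$, the claim follows.

It remains to choose $\delta$. Writing $\lambda = V_0 \delta$, condition~\eqref{eq:delta} becomes
\begin{equation} \label{eq:lambda}
\frac{1}{\lambda} \ge \frac{1}{V_0(u_0 - u_l)} + \frac{1}{n} \left( 1 + \frac{2(1-u_0)}{u_0 - u_l} \right).
\end{equation}
We have $u_0 > 0.9238$ and $u_0 - u_l \ge u_0 - u_1 = 4u_0(1-u_0^2)$, so the expression in parentheses is less than $1.3$. We also have $u_0 - u_l = 2 \sin (l\theta) \sin ((l+1)\theta)$, and for $r \ge 8$,
\[ r \sin \theta > 3.06, \quad r \sin 2\theta > 5.65, \quad r \sin 3\theta > 7.39, \quad r \sin l\theta \ge 2l. \]
Thus, $V_0(u_0-u_l)$ is at least $3.45$ for $l=1$, at least $8.35$ for $l \ge 2$ and at least $2.26\,l$ for all $l$. Since $n \ge \max(10, 2l)$, condition~\eqref{eq:lambda} is satisfied by
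\[ \lambda = 2.3 \ \ (l=1), \qquad \lambda = 4 \ \ (2 \le l \le 4), \qquad \lambda = 0.9\,l \ \ (l \ge 5). \]
In all cases $\lambda \le r/2$, so $\delta \le 5/8$ and $u_0/(u_0-\delta) < 3.1$. By~\eqref{eq:minor},
\[ \sum_{l \ge 1} |\eE(\qQ,z_l)| \le 3.1 \, M \left( e^{-2.3} + 3e^{-4} + \frac{e^{-4.5}}{1 - e^{-0.9}} \right) < 0.54 \, M. \qedhere \]
\end{proof}

\subsection{Small variance}

Let $C(z) = \sum c_t z^t$ be any reference series, with $c_t = 0$ for $t<0$. The sequence $(c_t)$ is log-concave and strictly increasing on its support. So the ratios $\sigma_t = c_t/c_{t+1}$, defined when $c_t > 0$, are weakly increasing and less than one. For $0<x<1$ we set
\[ \pi_i(x) = \frac{x}{x+\xi_i}, \qquad g(x) = \frac{x}{1-x}, \qquad \mu(x) = \sum_i \pi_i(x) + n g(x), \]
so that $V_C = \sum_i \pi_i(1-\pi_i) + ng(1+g)$. The following lemma adapts Darroch's rule~\cite{Dar64} to series with a pole.

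\begin{lemma} \label{lem:darroch}
If $c_t > 0$, then $t \le \mu(\sigma_t) \le t + 1 + g(\sigma_t)$.
\end{lemma}

\begin{proof}
Let $C(z)/(z+\xi_i) = \sum_t c_{i,t} z^t$ and $\zeta_i = c_{i,t-1}/c_{i,t}$. We have $c_t = \xi_i c_{i,t} + c_{i,t-1}$, and the log-concavity of $(c_{i,t})_t$ gives $\zeta_i \le \sigma_t$. Consider the identity $C' = \sum_i C/(z+\xi_i) + nC/(1-z)$. Taking the coefficient of $z^{t-1}$ and dividing by $c_t$, we get
\[ t = \sum_i \frac{\zeta_i}{\xi_i + \zeta_i} + n \sum_{j \ge 1} \frac{c_{t-j}}{c_t} \le \mu(\sigma_t). \]
Multiplying the identity by $1-z$ and taking the coefficient of $z^t$, we get
\[ \frac{t+1}{\sigma_t} - t - n = \sum_i \frac{1-\zeta_i}{\xi_i+\zeta_i} \ge \sum_i \frac{1-\sigma_t}{\xi_i+\sigma_t}. \]
Multiplication by $g(\sigma_t)$ turns this into the upper bound.
\end{proof}

\begin{lemma} \label{lem:small}
Suppose that $0 < \rho < 1$, that $\Psi_C(\rho) = k + 1/2$ for an integer $k$ and that $V_C(\rho) < V_0$. Then $c_k > 0$, and $\sigma = \sigma_k$ satisfies
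\[ |\Psi_C(\sigma) - \Psi_C(\rho)| < \frac{r}{2}, \qquad c_{k+r} \, \sigma^r < \frac{c_k}{2}, \qquad c_{k+1-r} \, \sigma^{-r} < \frac{c_{k+1}}{2}. \]
\end{lemma}

\begin{proof}
The order of vanishing of $C$ at the origin is at most $\Psi_C(\rho)$, so $c_k>0$.

We first compare $\Psi_C(x)$ with $\mu(x)$ for $0<x<1$. The former is the average of $\re \mu(xe^{\ii\psi})$ over $0 \le \psi \le \theta$. Writing $\eta = 1 - \cos\psi$, $v_i = \pi_i(1-\pi_i)$ and $v = g(1+g)$, with $\pi_i$ and $g$ evaluated at $x$, we have
\[ \re \pi_i(xe^{\ii\psi}) = \pi_i + \frac{(2\pi_i - 1) v_i \eta}{1 - 2v_i\eta}, \qquad \re g(xe^{\ii\psi}) = g - \frac{(1+2g) v \eta}{1 + 2v\eta}. \]
Since $|2\pi_i - 1| \le 1 - 2v_i$ and $\eta \le \psi^2/2 < 1$, it follows that
\begin{equation} \label{eq:phase-mean}
- \frac{\theta^2}{6} V_C(x) \le \mu(x) - \Psi_C(x) \le (1 + 2g(x)) \, \frac{\theta^2}{6} V_C(x).
\end{equation}

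Next we show that the variance at $\sigma$ is still small. Let $g_0 = g(\rho)$, $g_1 = g(\sigma)$, $V_1 = V_C(\sigma)$ and $D = |\mu(\sigma) - \mu(\rho)|$. From $g_0(1+g_0) < V_0/n < r/10$ and $r \ge 8$ we get $g_0 < r/15$. Since $\theta^2 V_0 < 1$, inequality~\eqref{eq:phase-mean} gives
\[ k + 1/3 \le \mu(\rho) \le k + 2/3 + g_0/3. \]
We now apply Lemma~\ref{lem:darroch}. If $\sigma \le \rho$, then $D \le 2/3 + g_0/3$. If $\sigma > \rho$, then $D \le 2/3 + g_1$. In both cases $g_1 \le g_0 + D/n$, so
\[ D \le \frac{10}{9} \left( \frac{2}{3} + g_0 \right) \le \frac{r}{6}, \qquad g_1 \le \frac{r}{15} + \frac{1}{6} \le \frac{r}{11}. \]
All terms of $\mu$ are increasing, and comparing $V_C$ with $\mu$ term by term yields
\[ V_1 \le V_C(\rho) + (1 + g_0 + g_1) D < 0.15 \, r^2. \]
By~\eqref{eq:phase-mean} and Lemma~\ref{lem:darroch} we then have
\[ |\Psi_C(\sigma) - k - 1/2| \le (1+2g_1)/4 + 1/2 + g_1 < r/2. \]

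Finally, whenever $0 < \sigma(1+y) < 1$,
\begin{equation} \label{eq:mobius}
\mu(\sigma(1+y)) - \mu(\sigma) = \sum_i \frac{\pi_i(1-\pi_i) y}{1 + \pi_i y} + \frac{n g_1(1+g_1) y}{1 - g_1 y},
\end{equation}
where now $\pi_i = \pi_i(\sigma)$. For $0 \le l \le r-1$ write $\sigma_{k+l} = \sigma(1+y_l)$, so that $y_l \ge 0$. Lemma~\ref{lem:darroch} and~\eqref{eq:mobius} give $l - 1 - g_1 \le V_1 y_l/(1 - g_1 y_l)$. Since $V_1 + g_1 r < r^2/4$, this implies that $y_l \ge 4(l-1-g_1)/r^2$. Therefore,
\[ \sum_{l=2}^{r-1} y_l \ge \frac{2(r-2)(r-1-2g_1)}{r^2} \ge 2 \cdot \frac{3}{4} \left( \frac{7}{8} - \frac{2}{11} \right) > 1, \]
and $c_k/(c_{k+r}\sigma^r) = \prod_l (1+y_l) > 2$.

The last inequality of the lemma is trivial if $c_{k+1-r} = 0$. Otherwise, write $\sigma_{k-l} = \sigma/(1+y'_l)$ for $0 \le l \le r-1$. Lemma~\ref{lem:darroch} and~\eqref{eq:mobius} give
\[ l - 1 - g_1 \le \mu(\sigma) - \mu(\sigma_{k-l}) \le V_1 y'_l. \]
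So $y'_l$ satisfies the same lower bound as $y_l$, and $c_{k+1}\sigma^r/c_{k+1-r} = \prod_l (1+y'_l) > 2$.
\end{proof}

\subsection{Counting sign changes}

We can now combine the two cases.

\begin{proof}[Proof of Theorem~\ref{thm:main-a}]
Let $j_0$ be the least positive integer with $\Ehr(\qQ,-j_0 r) \ne 0$. By~\eqref{eq:recip}, $h^\ast(r\qQ,z)$ has degree $n - j_0$, and by Proposition~\ref{prop:termwise}~(a) we have $j_0 r \ge q$. We will find, for $1 \le j \le n - j_0 - 1$, a number $x_j > 0$ such that
\begin{equation} \label{eq:goal}
|\Psi_A(x_j) - jr - 1/2| < r/2, \qquad (-1)^j \, \eE(r\qQ, -x_j^r) > 0.
\end{equation}
The first condition forces $x_1 < x_2 < \cdots$. Since $h^\ast(r\qQ,0) = 1$, the second then gives $n - j_0 - 1$ distinct negative roots of $h^\ast(r\qQ,z)$, and the one remaining root must be real.

Since $1 < jr + 1/2 < nr - q$, there exists $\rho > 0$ with $\Psi_A(\rho) = jr + 1/2$. If $V_A(\rho) \ge V_0$, then $x_j = \rho$ satisfies~\eqref{eq:goal} by Lemma~\ref{lem:large}. Assume that $V_A(\rho) < V_0$, so that $\rho \ne 1$.

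Suppose first that $\rho < 1$. We apply Lemma~\ref{lem:small} to $C = A$ and $k = jr$, and set $x_j = \sigma$. Here $c_t = \Ehr(\Pi,t-1)$. Writing $L_t = \Ehr(\qQ,t)$, we get from Theorem~\ref{thm:main-b}~(a) that
\begin{equation} \label{eq:transfer}
\frac{L_{k+r}}{L_k} \le \frac{c_{k+r}}{c_k}, \qquad \frac{L_{k-r}}{L_k} \le \frac{c_{k+1-r}}{c_{k+1}}.
\end{equation}
Thus, the numbers $\omega_i = L_{ir} \sigma^{ir}$ satisfy $\omega_{j-1}, \omega_{j+1} < \omega_j/2$. They form a log-concave sequence, so they decrease on both sides of $\omega_j$. Hence
\[ (-1)^j \, \eE(r\qQ,-\sigma^r) = \sum_i (-1)^{i-j} \omega_i \ge \omega_j - \omega_{j-1} - \omega_{j+1} > 0. \]

Suppose now that $\rho > 1$. By~\eqref{eq:symmetry}, Lemma~\ref{lem:small} applies to $C = A^\ast$ at the point $1/\rho$, with $k = (n-j)r$. Setting $x_j = 1/\sigma$, we get the first condition of~\eqref{eq:goal} from~\eqref{eq:symmetry}. This time $c_s = (-1)^d \Ehr(\Pi,-s)$, and we write $L_s = (-1)^d \Ehr(\qQ,-s)$. Since $k - r \ge j_0 r \ge q$, Theorem~\ref{thm:main-b}~(a) again gives~\eqref{eq:transfer}. By~\eqref{eq:recip},
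\[ \eE(r\qQ, -\sigma^{-r}) = (-1)^n \sum_{i \ge 1} (-1)^i L_{ir} \sigma^{ir}. \]
As before, the sum has the sign of its term of index $n-j$. So the left-hand side has sign $(-1)^j$, which completes the proof.
\end{proof}

\section{Examples}
\label{sec:exa}

This section identifies $\Pi$ for some familiar polytopes and explains why a dilation is needed in Theorem~\ref{thm:main-a}.

\subsection{Preorder polytopes and graph associahedra}

If $P$ has a base with coordinates in $\{0,1\}$, then $\Pi$ is the $d$-dimensional cube. For a preorder polytope, $P$ is the poset of lattice points attached to the dual preorder \cite[Lemma~4.1]{AC26}, and the all-ones vector is such a base. The associahedron of a connected graph is the sum of the simplices $\Delta_I$ over all connected vertex sets $I$, and the edges of a spanning tree give such a base. In both cases, Theorem~\ref{thm:main-b} shows that $\Ehr(\qQ,t)/(t+1)^d$ increases and that $\Ehr(\qQ,t)/t^d$ decreases on the positive integers.

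\subsection{Sums of two simplices}
\label{sec:two}

Let $X, X', X''$ be disjoint sets of sizes $4$, $a$ and $a+29$, and let $\qQ = \Delta_{X \cup X'} + \Delta_{X \cup X''}$. Imposing on $\qQ$ the inequality $\sum_{e \in X} x_e \le 1$ gives the base polytope of the rank two matroid with parallel classes $X, X', X''$. Fu \cite[Theorem~1.1]{Fu26} proved that the $h^\ast$-polynomial of this matroid polytope is not real-rooted for large $a$, by showing that the limit of its rescaled reversal violates Laguerre's inequality.

The polynomial $h^\ast(\qQ,z)$ is the one denoted by $S_{d,\delta}$ in \cite[Section~4]{Fu26}. It differs from Fu's polynomial only in degrees at most four and has the same limit. Thus, $h^\ast(\qQ,z)$ is not real-rooted for large $a$. The best possible constant in Theorem~\ref{thm:main-a} therefore lies between 2 and 8.

\begin{question}
Is $h^\ast(r\qQ,z)$ real-rooted for every $Y$-type generalized permutohedron $\qQ$ and every $r \ge 2$?
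\end{question}

\end{document}
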